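\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{A generalization of the Barth--Larsen and Lazarsfeld theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $Y\subset\PP^N$ be a connected smooth complex subvariety of
codimension $e$, and let $f:X\to Y$ be a finite morphism whose source
is a connected projective local complete intersection of dimension
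$n\geq 1$. We put $c=\dim Y-n$, and we assume that no fibre of $f$ has
more than $d$ points. Points are counted without multiplicity, $X$ may
be reducible, and the case $Y=\PP^N$, $e=0$ is allowed.

Our main result compares the topology of $X$ with that of $\PP^N$.

\begin{thm}\label{main}
Put $\nu=n+1-e-d(c+1)$. The map
$$\pi_i(X)\longrightarrow\pi_i(\PP^N)$$
is bijective for $i\leq\nu$ and surjective for $i=\nu+1$. The map
$H^i(\PP^N,\ZZ)\to H^i(X,\ZZ)$ is bijective for $i\leq\nu$ and
injective for $i=\nu+1$.
\end{thm}

The case $d=1$ gives the Barth--Larsen theorem on subvarieties of small
codimension. The case $c=e=0$, with $X$ smooth, gives Lazarsfeld's
theorem on branched coverings of small degree (see section 2). These
two results leave two problems, which to our knowledge have been open
since the second one appeared in 1980. One is to find the theorem on
finite maps of which they are the extreme cases. The other is to extend
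the theorem on coverings to all local complete intersections, as was
done for subvarieties. Theorem \ref{main} solves both. When $Y=\PP^N$,
its bound is attained for every pair $(c,d)\neq(0,1)$.

\begin{corol}\label{cover}
If $f:X\to Y$ is a branched covering of degree $d$, then
$$\pi_i(X)\simeq\pi_i(Y)\simeq\pi_i(\PP^N)\quad\mbox{for}\quad
i\leq n+1-e-d.$$
If moreover $X$ is smooth and $d\leq n-e-1$, then $\Pic X$ is generated
by $f^*\OO(1)$.
\end{corol}

Theorem \ref{main} is the case of a cone in the following local
statement.

\begin{thm}\label{local}
Let $(Y,0)\subset(\CC^N,0)$ be an analytic germ of pure dimension $n+c$
and codimension $e$, smooth outside $0$. Let $(X,0)$ be a germ with
connected link $L$, which outside $0$ is a local complete intersection
of dimension $n\geq1$. If there is a finite map $(X,0)\to(Y,0)$ with at
most $d$ points in each fibre, then
$$\pi_i(L)=0\quad\mbox{for}\quad 1\leq i\leq n-e-d(c+1).$$
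\end{thm}

\begin{corol}\label{mult}
The link of an irreducible isolated singularity of dimension $n$ and
multiplicity $\mu$ is $(n-\mu)$-connected.
\end{corol}

The argument also works in positive characteristic.

\begin{thm}\label{charp}
Let $X,Y,f,\nu$ be as in Theorem \ref{main}, but over an arbitrary
algebraically closed field, and let $\ell$ be a prime invertible in
this field. The map of \'etale cohomology groups
$H^i(\PP^N,\ZZ/\ell)\to H^i(X,\ZZ/\ell)$ is bijective for $i\leq\nu$
and injective for $i=\nu+1$. If $\nu\geq1$, the \'etale fundamental
group of $X$ is trivial.
\end{thm}

The proof of Theorem \ref{local} uses the spaces
$$C_k=\{(x_1,\dots,x_k)\in X^k\ |\ f(x_1)=\dots=f(x_k),\
x_a\neq x_b\ \mbox{for}\ a\neq b\}.$$
Let $\MM$ be a local system on $L\times L$, and let $j$ be the lowest
degree in which the cohomology of $L\times L$ relative to the diagonal,
with coefficients in $\MM$, is not zero. We attach to $C_k$ and $\MM$ a
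sheaf $K_k$ on a neighbourhood of $0$ in $\CC^N$, and we study its
cohomology on a small punctured ball.

A local Lefschetz theorem shows that the cohomology of $K_2$ begins in
degree $j$, provided $j$ is small. A point added to a configuration is
either new or equal to exactly one of the old points. This gives exact
sequences
$$0\to K_{k+1}\to K_k\otimes A\to K_k^{\oplus k}\to0,$$
where $A$ is the direct image of the constant sheaf of $X$. By the same
Lefschetz theorem, the second map induces the diagonal embedding on the
lowest non-zero cohomology group. Hence the lowest degree goes up by
exactly one at each step, and the cohomology of $K_k$ begins in degree
$j+k-2$, as long as
$$(*)\qquad j+k-2\leq n-e-1-(k-1)c .$$
Since $C_{d+1}$ is empty, $(*)$ must fail for $k=d+1$. This is the
required bound on $j$.

Section 2 recalls the earlier results. Section 3 introduces the depth
of a sheaf and gives the Lefschetz theorem in the form we need. The
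sheaves $K_k$ are constructed in section 4, and their lowest cohomology
is determined in section 5. In section 6 we prove the statements above
and show that the bound is sharp.

\section{Some known results}

The topology of a projective variety is strongly restricted if it has
an embedding of small codimension, or a map of small degree onto
projective space. We review the two cases in turn.

\begin{thm}[Barth, Larsen]\label{BL} $[Ba]$, $[La]$

If $X\subset\PP^{n+c}$ is a connected smooth subvariety of dimension
$n$, then $\pi_i(\PP^{n+c},X)=0$ for $i\leq n-c+1$.
\end{thm}

Barth's original statement concerns complex cohomology, and can be
deduced from Le Potier's vanishing theorem [SZ]. Fulton and Lazarsfeld
[FL, \S9] extended Theorem \ref{BL} to local complete intersections.
They used a Lefschetz theorem of Goresky and MacPherson [GM] and an idea
of Deligne: pass to affine cones, and cut a product by the linear
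equations of the diagonal. We use this idea in Lemma \ref{lef}.

Versions for \'etale cohomology, based on perverse sheaves, are due to
Bondarko [Bo] and to Arkhipov and Bondarko [AB]. Connectedness theorems
give lower bounds for the dimension of the target of an injective map
in [DJ] and [Go].

\begin{thm}[Gaffney, Lazarsfeld] $[GL]$

A normal irreducible variety which is a branched covering of $\PP^n$ of
degree $d\leq n$ is algebraically simply connected.
\end{thm}

This follows from the existence of a point where $\min(d,n+1)$ sheets
of a covering come together. Gaffney [Ga] obtained similar ramification
results for finite maps to $\PP^{n+c}$, in which the number $d(c+1)$
already occurs. Arguments of this kind control the algebraic
fundamental group, but not the higher homotopy or cohomology groups.

\begin{thm}[Lazarsfeld]\label{Laz} $[L1]$, $[L2]$

Let $f:X\to\PP^n$ be a branched covering of degree $d$, with $X$ smooth
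and connected. Then $\pi_i(X)\to\pi_i(\PP^n)$ is bijective for
$i\leq n+1-d$.
\end{thm}

The proof embeds $X$ in the vector bundle $E=(f_*\OO_X/\OO)^*$ of rank
$d-1$, and shows by Kodaira vanishing that $E(-1)$ is globally
generated. This positivity persists under some singularities.

\begin{thm}[Peternell, Sommese] $[PS,\S1]$

If $X$ is irreducible, normal and Cohen--Macaulay, with finitely many
non-rational singular points, then $E(-1)$ is globally generated.
\end{thm}

The corresponding bundle is also ample for smooth coverings of
Grassmannians [M], and of Lagrangian Grassmannians and quadrics of
dimension $3$ to $6$ [KM]. For these targets it gives a better range in
cohomology than Corollary \ref{cover}. In that corollary, however, $Y$
is any smooth subvariety.

For $c>0$ the sheaf $f_*\OO_X$ is not locally free, and there is no
bundle $E$. Our proof uses no coherent sheaves, and gives in particular
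a new proof of Theorem \ref{Laz}.

\section{Basic definitions and tools}

\subsection*{Notation}

Complex spaces are reduced. A \emph{local complete intersection of
dimension $n$} is a space of pure dimension $n$ which is locally the
set of zeros of $M-n$ holomorphic functions on an open subset of some
$\CC^M$. The functions need not generate its ideal.

We fix a field $\Lambda$. A \emph{sheaf} is a sheaf of $\Lambda$-vector
spaces which is weakly constructible, that is, locally constant on the
strata of an analytic stratification. Stalks of infinite dimension are
allowed; they are needed only to treat infinite fundamental groups. A
\emph{complex} is a bounded complex whose cohomology sheaves are of
this kind. This class is stable under the operations used below
[KS, \S8.5], [Sc].

\subsection*{On the depth of a sheaf}

\begin{Def}
Let $K$ be a complex on $Z$, and choose a Whitney stratification
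adapted to $K$. We write $\dep K\geq a$ if
$${\mathcal H}^q(i_S^!K)=0\quad\mbox{for}\quad q<a-\dim S,$$
for the inclusion $i_S$ of every stratum $S$.
\end{Def}

This means that $K[a]$ lies in ${}^pD^{\geq0}$ for the middle
perversity. The condition is local on $Z$ and independent of the
stratification. The following properties are standard; see
[KS, \S10.3] and [Sc, Chapter 6].

\begin{prop}\label{depth}\mbox{}
\begin{description}
\item[(D1)] If $U\subset\CC^M$ is open and $p:Z\times U\to Z$ is the
projection, then $\dep p^*K\geq\dep K+M$.
\item[(D2)] If $0\to K'\to K\to K''\to0$ is exact, $\dep K\geq a$ and
$\dep K''\geq a-1$, then $\dep K'\geq a$.
\item[(D3)] If $g$ is a finite map, then $\dep g_*K\geq\dep K$, with
equality for a closed embedding. If $\iota$ is the inclusion of the
complement of a closed analytic subset, then
$\dep R\iota_*\iota^*K\geq\dep\iota^*K$.
\item[(D4)] If $Z'\subset Z$ is the set of zeros of $r$ holomorphic
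functions, then $\dep(K|_{Z'})\geq\dep K-r$.
\item[(D5)] If $\dep K\geq a$, then $H^q_{\{z\}}(Z,K)=0$ for all
$z\in Z$ and $q<a$.
\end{description}
\end{prop}

Property (D4) is the essential one. It follows from the exactness of
nearby and vanishing cycles for the perverse $t$-structure.

\begin{lem}\label{lci}
Let $T$ be a local complete intersection of dimension $m$, and let
$p:Z\times T\to Z$ be the projection. Then $\dep p^*K\geq\dep K+m$ for
every complex $K$ on $Z$. Every local system on $T$ has depth at least
$m$.
\end{lem}

\begin{proof}
We may assume that $T$ is the set of zeros of $M-m$ functions on an
open set $U\subset\CC^M$. The first assertion then follows from (D1)
and (D4). A local system is locally the inverse image of a vector space
on a point, so the second assertion is a special case of the first.
\end{proof}

\subsection*{Cohomology near the origin}

From here to the end of section 5, the notation is that of Theorem
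\ref{local}. Thus $N=n+c+e$ and $c\geq0$.

We choose a finite representative $f:X\to B$, where $B\subset\CC^N$ is
the open ball of radius $r$ about $0$, such that $f^{-1}(0)=\{0\}$ and
$f(X)\subset Y$. A star denotes removal of the origin. We write
$B_\varepsilon$ for the ball of radius $\varepsilon<r$, and
$X_\varepsilon=f^{-1}(B_\varepsilon)$.

For $r$ small, $Y^*$ is smooth and $X^*$ is a local complete
intersection. Moreover, Thom's first isotopy lemma [GM, I.1.5] gives a
homeomorphism
\begin{equation}\label{cone}
X^*\simeq L\times(0,r)
\end{equation}
under which $|f|$ becomes the second projection. Here $L$ is a compact
polyhedron with the homotopy type of the link, and we use it as the
link.

\begin{Def}
For a sheaf $K$ on $B$ and a sheaf $P$ on $B\times B$, put
$$h^i(K)=\varinjlim_{\varepsilon\to0}H^i(B_\varepsilon^*,K),\qquad
h^i(P)=\varinjlim_{\varepsilon\to0}
H^i(B_\varepsilon^*\times B_\varepsilon^*,P).$$
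We denote by $\dep^*K$ and $\dep^*P$ the depths of the restrictions to
$B^*$ and to $B^*\times B^*$.
\end{Def}

These groups are the stalks at the origin of the higher direct images
from $B^*$ and from $B^*\times B^*$. Short exact sequences of sheaves
give long exact sequences of them.

Let $\delta:B\to B\times B$ be the diagonal map. The next lemma is a
form of the local Lefschetz theorem of Hamm and L\^e [HL].

\begin{lem}\label{lef}
Let $P$ be a sheaf on $B\times B$ with $\dep^*P\geq m$.
\begin{description}
\item[(i)] The restriction $h^i(P)\to h^i(\delta^*P)$ is bijective for
$i<m-N-1$ and injective for $i=m-N-1$.
\item[(ii)] If $P$ is supported in $Y\times Y$, then
$\dep^*\delta^*P\geq m-n-c$.
\end{description}
\end{lem}

\begin{proof}
(i) Let $\iota$ be the inclusion of $B^*\times B^*$ in $B\times B$, and
put $Q=R\iota_*\iota^*P$. By (D3), $\dep Q\geq m$. The diagonal is
defined by $N$ linear equations, so $\dep\delta^*Q\geq m-N$ by (D4).

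The stalk of $\delta^*Q$ at $0$ has cohomology $h^*(P)$, and the
restriction of $\delta^*Q$ to $B^*$ is $\delta^*P$. The exact sequence
of local cohomology at $0$ is therefore
$$H^i_{\{0\}}(B,\delta^*Q)\to h^i(P)\to h^i(\delta^*P)\to
H^{i+1}_{\{0\}}(B,\delta^*Q).$$
We conclude by (D5).

(ii) By (D3), we may regard $P|_{B^*\times B^*}$ as a sheaf of depth at
least $m$ on the manifold $Y^*\times Y^*$. There the diagonal is
locally defined by $n+c$ equations, and (D4) applies.
\end{proof}

Put $A=f_*\Lambda_X$. By \eqref{cone}, $h^i(A)=H^i(L,\Lambda)$. In
particular $h^0(A)=\Lambda$, since $L$ is connected.

\begin{lem}\label{kun}
For every sheaf $K$ on $B$,
\begin{description}
\item[(i)] $\dep^*(K\boxtimes A)\geq\dep^*K+n$,
\item[(ii)] $h^*(K\boxtimes A)=h^*(K)\otimes h^*(A)$.
\end{description}
\end{lem}

\begin{proof}
If $p:B\times X\to B$ is the projection, then
$K\boxtimes A=(1\times f)_*p^*K$. So (i) follows from Lemma \ref{lci}
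and (D3).

By \eqref{cone}, homotopy invariance, and the projection formula for
the proper map $B_\varepsilon^*\times L\to B_\varepsilon^*$, we have
$$H^*(B_\varepsilon^*\times X_\varepsilon^*,p^*K)=
H^*(B_\varepsilon^*\times L,p^*K)=
H^*(B_\varepsilon^*,K)\otimes H^*(L,\Lambda).$$
Passing to the limit gives (ii).
\end{proof}

\section{On the multiple point spaces}

Building multiple point spaces by adding one point at a time is a
classical procedure. It is used by Fadell and Neuwirth [FN] for
configuration spaces and by Kleiman [Kl] for multiple point formulas,
and it has an algebraic analogue in Balmer's splitting tower [Bal].
Goryunov and Mond [GoM] and Houston [Ho] use multiple point spaces to
study the image of a finite map. Here they serve to study its source.

We fix a local system $\MM$ on $X^*\times X^*$. Let $\Delta$ be the
diagonal of $X^*\times X^*$, identified with $X^*$. We define
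\begin{itemize}
\item $P$, the direct image under $f\times f$ of $\MM$;
\item $P'$, the direct image under $f\times f$ of the restriction of
$\MM$ to the complement of $\Delta$;
\item $D$, the direct image under $f$ of $\MM|_\Delta$.
\end{itemize}
In each case the local system is first extended by zero to $X\times X$
or to $X$. Since $f$ is finite, we have an exact sequence on
$B\times B$
\begin{equation}\label{pair}
0\to P'\to P\to\delta_*D\to0 .
\end{equation}
By Lemma \ref{lci} and (D3),
\begin{equation}\label{dpP}
\dep^*P\geq2n,\qquad\dep^*D\geq n .
\end{equation}

\begin{Def}
For $k\geq2$, let $C_k$ be the Zariski open subset of the $k$-fold
fibre product $X\times_B\dots\times_BX$ on which the $k$ points are
distinct. It lies over $B^*$. Let $f_k:C_k\to B$ be the natural map,
and let $q_k:C_k\to X^*\times X^*$ be the projection to the first two
points. We put
$$K_k=(f_k)_!\,q_k^*\MM .$$
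\end{Def}

The stalk of $K_k$ at $y$ is the direct sum of the spaces
$\MM_{(x_1,x_2)}$, taken over all $k$-tuples $(x_1,\dots,x_k)$ of
distinct points of $f^{-1}(y)$. In particular $K_k$ is supported in
$Y$, and
\begin{equation}\label{zero}
K_{d+1}=0 .
\end{equation}
By base change $K_2=\delta^*P'$. Thus \eqref{pair} restricts to
\begin{equation}\label{two}
0\to K_2\to\delta^*P\to D\to0 .
\end{equation}

Let $u:K_k\to K_k\otimes A$ be the map $s\mapsto s\otimes1$.

\begin{lem}\label{tower}
For $k\geq2$ there is an exact sequence
$$0\to K_{k+1}\to K_k\otimes A\stackrel{\rho}{\longrightarrow}
K_k^{\oplus k}\to0$$
in which $\rho\circ u$ is the diagonal map $s\mapsto(s,\dots,s)$.
\end{lem}

\begin{proof}
Let $T=C_k\times_BX$, let $g:T\to B$ be the natural map, and let
$\MM_T$ be the inverse image of $q_k^*\MM$ on $T$. By base change and
the projection formula, $g_!\MM_T=K_k\otimes A$. The map $u$ is
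pull-back of sections along the finite projection $T\to C_k$.

For $1\leq a\leq k$, let $\Gamma_a\subset T$ be the closed subset
defined by $x_{k+1}=x_a$. It projects isomorphically onto $C_k$. The
$\Gamma_a$ are pairwise disjoint, because $x_1,\dots,x_k$ are distinct,
and the complement of their union is $C_{k+1}$.

Apply $g_!$ to the exact sequence of $\MM_T$ associated with this
decomposition of $T$ into an open and a closed part. The functor $g_!$
is exact, as $g$ has finite fibres, so we get the stated sequence. The
map $\rho$ is restriction to the $\Gamma_a$. Pull-back to $T$ followed
by restriction to $\Gamma_a\simeq C_k$ is the identity, which proves
the last assertion.
\end{proof}

\begin{lem}\label{dpK}
For $k\geq2$ we have $\dep^*K_k\geq n-(k-1)c$.
\end{lem}

\begin{proof}
By \eqref{dpP} and Lemma \ref{lef}(ii), $\dep^*\delta^*P\geq n-c$. The
case $k=2$ now follows from \eqref{two}, \eqref{dpP} and (D2).

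Assume the statement for $k$. Lemma \ref{kun}(i) gives
\begin{equation}\label{box}
\dep^*(K_k\boxtimes A)\geq2n-(k-1)c .
\end{equation}
This sheaf is supported in $Y\times Y$, and its restriction to the
diagonal is $K_k\otimes A$. Hence $\dep^*(K_k\otimes A)\geq n-kc$ by
Lemma \ref{lef}(ii). Since $c\geq0$, Lemma \ref{tower} and (D2) give
$\dep^*K_{k+1}\geq n-kc$.
\end{proof}

\section{Cohomology groups of the sheaves $K_k$}

The object of this section is the following vanishing theorem.

\begin{thm}\label{van}
For every local system $\MM$ on $X^*\times X^*$,
$$h^i(P')=0\quad\mbox{for}\quad i\leq n-e-d(c+1).$$
\end{thm}

We put
$$b_k=n-e-1-(k-1)c ,$$
so that $b_2\geq b_3\geq\dots$ Two lemmas compare the groups that occur
in the first step and in the general step of the induction.

\begin{lem}\label{first}
The restriction $h^i(P')\to h^i(K_2)$ is bijective for $i<b_2$ and
injective for $i=b_2$.
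\end{lem}

\begin{proof}
Restriction to the diagonal maps the long exact sequence of
\eqref{pair} to that of \eqref{two}. The maps
$h^i(\delta_*D)\to h^i(D)$ are bijective for all $i$. We have
$2n-N-1=b_2$. So by \eqref{dpP} and Lemma \ref{lef}(i), the map
$h^i(P)\to h^i(\delta^*P)$ is bijective for $i<b_2$ and injective for
$i=b_2$. The five lemma gives the result.
\end{proof}

\begin{lem}\label{unit}
Let $k\geq2$ and $t<b_{k+1}$. If $h^i(K_k)=0$ for all $i<t$, then
$$u:h^i(K_k)\to h^i(K_k\otimes A)$$
is bijective for all $i\leq t$.
\end{lem}

\begin{proof}
The map $u$ is the composite
$$h^i(K_k)\longrightarrow h^i(K_k\boxtimes A)\longrightarrow
h^i(K_k\otimes A),$$
where the first arrow is the external product with $1\in h^0(A)$ and
the second is restriction to the diagonal.

We have $h^0(A)=\Lambda$, and $h^i(K_k)=0$ for $i<t$. By Lemma
\ref{kun}(ii), the first arrow is therefore bijective for $i\leq t$. By
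\eqref{box} and Lemma \ref{lef}(i), the second is bijective for
$$i<2n-(k-1)c-N-1=b_{k+1}.\qedhere$$
\end{proof}

\begin{prop}\label{low}
Let $j$ be an integer such that $h^j(P')\neq0$ and $h^i(P')=0$ for
$i<j$. If $k\geq2$ and $j+k-2\leq b_k$, then
\begin{description}
\item[(i)] $h^i(K_k)=0$ for $i<j+k-2$,
\item[(ii)] $h^{j+k-2}(K_k)\neq0$.
\end{description}
\end{prop}

\begin{proof}
We argue by induction on $k$. The case $k=2$ is Lemma \ref{first}.

Suppose that $j+k-1\leq b_{k+1}$, and put $t=j+k-2$. Then
$t<b_{k+1}\leq b_k$, so the induction hypothesis applies to $K_k$. It
gives $h^i(K_k)=0$ for $i<t$ and $h^t(K_k)\neq0$.

Lemma \ref{tower} yields the exact sequence
$$h^{i-1}(K_k)^{\oplus k}\to h^i(K_{k+1})\to h^i(K_k\otimes A)
\stackrel{\rho}{\longrightarrow}h^i(K_k)^{\oplus k}\to
h^{i+1}(K_{k+1}).$$
Let $i\leq t$. By Lemma \ref{unit}, $u$ identifies the middle group
with $h^i(K_k)$, and then $\rho$ becomes the diagonal map. In
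particular $\rho$ is injective. The group on the left is zero, so
$h^i(K_{k+1})=0$. This proves (i) for $k+1$.

For $i=t$, the cokernel of $\rho$ is isomorphic to
$h^t(K_k)^{\oplus(k-1)}$, which is not zero because $k\geq2$. It embeds
in $h^{t+1}(K_{k+1})$. This proves (ii) for $k+1$.
\end{proof}

\subsection*{Proof of Theorem \ref{van}}

We may assume that the groups $h^i(P')$ are not all zero. Let $j$ be
the lowest degree of a non-zero one. By \eqref{zero}, conclusion (ii)
of Proposition \ref{low} is false for $k=d+1$. Hence
$$j+d-1>b_{d+1}=n-e-1-dc ,$$
that is, $j>n-e-d(c+1)$. \qed

\section{Proof of the theorems and corollaries}

\subsection*{Proof of Theorem \ref{local}}

Put $m=n-e-d(c+1)$. We may assume $m\geq1$.

Let $\MM$ be a local system on $L\times L$, and extend it to
$X^*\times X^*$ by means of \eqref{cone}. The pair
$(X_\varepsilon^*\times X_\varepsilon^*,\Delta)$ has the homotopy type
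of $(L\times L,\Delta_L)$, where $\Delta_L$ is the diagonal. Therefore
$h^i(P')=H^i(L\times L,\Delta_L;\MM)$, and Theorem \ref{van} gives
\begin{equation}\label{rel}
H^i(L\times L,\Delta_L;\MM)=0\quad\mbox{for}\quad i\leq m .
\end{equation}
This holds for every field $\Lambda$ and every $\MM$.

First let $G=\pi_1(L)$, and let $\MM$ correspond to the space of all
functions $\varphi:G\to\Lambda$, on which $G\times G$ acts by
$$((g,g')\varphi)(x)=\varphi(g^{-1}xg').$$
Then $H^0(L\times L,\MM)$ consists of the constant functions, and
$H^0(\Delta_L,\MM)$ consists of the functions invariant under
conjugation. By \eqref{rel} with $i=1$, the two spaces are equal. Thus
the characteristic function of the identity element is constant, and
$G$ is trivial.

Next let $\MM$ be the constant sheaf $\Lambda$. By \eqref{rel}, the
restriction $H^i(L\times L,\Lambda)\to H^i(\Delta_L,\Lambda)$ is
injective for $i\leq m$. For $\alpha\in H^i(L,\Lambda)$, the class
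$\alpha\otimes1-1\otimes\alpha$ lies in its kernel. If $i\geq1$, this
class is zero only for $\alpha=0$. Hence $H^i(L,\Lambda)=0$ for
$1\leq i\leq m$.

The integral homology of $L$ is finitely generated and $\Lambda$ is
arbitrary, so $H_i(L,\ZZ)=0$ for $1\leq i\leq m$. As $L$ is simply
connected, the Hurewicz theorem completes the proof. \qed

\subsection*{Proof of Theorem \ref{main}}

We return to the projective notation. Let
$$\widehat X=\operatorname{Spec}\bigoplus_{s\geq0}H^0(X,f^*\OO(s)),$$
and let $\widehat Y\subset\CC^{N+1}$ be the cone over $Y$. Then $f$
induces a finite map $\widehat f:\widehat X\to\widehat Y$. Since $X$ is
reduced and connected, $\widehat f^{-1}(0)$ is a single point.

The complement $\widehat X^*$ of this point is the inverse image under
$f$ of the $\CC^*$-bundle $\CC^{N+1}\setminus\{0\}\to\PP^N$. So it is a
local complete intersection of dimension $n+1$, and the fibres of
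$\widehat f$ have at most $d$ points. The link $L$ of $\widehat X$ is
the inverse image of the Hopf bundle $S^{2N+1}\to\PP^N$. It is
connected because $X$ is.

Theorem \ref{local}, applied with $n+1$ in place of $n$ and with the
same $c,d,e$, shows that $\pi_i(L)=0$ for $1\leq i\leq\nu$.

The circle bundle $L$ is the homotopy fibre of the composite
$X\to\PP^N\subset\PP^\infty$. Hence $\pi_i(X)\to\pi_i(\PP^\infty)$ is
bijective for $i\leq\nu$ and surjective for $i=\nu+1$. The map
$\pi_i(\PP^N)\to\pi_i(\PP^\infty)$ is bijective for $i\leq2N$, and
$\nu+1\leq n+1\leq2N$. This proves the statement on homotopy groups.
The statement on cohomology follows by Whitehead's theorem. \qed

\subsection*{Proof of Corollaries \ref{cover} and \ref{mult}}

A branched covering of degree $d$ of a manifold by a space of pure
dimension has at most $d$ points in each fibre. Theorem \ref{main},
applied to $f$ and to the identity of $Y$, therefore gives the first
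part of Corollary \ref{cover}.

If $d\leq n-e-1$, then $H^1(X,\ZZ)=0$, and $H^2(X,\ZZ)$ is generated by
the class of $f^*\OO(1)$. For $X$ smooth, Hodge theory gives
$H^1(X,\OO_X)=0$. So $\Pic X$ embeds in $H^2(X,\ZZ)$, and the second
part follows.

An irreducible germ of dimension $n$ and multiplicity $\mu$ has a
connected link. A general linear projection makes it a branched
covering of $(\CC^n,0)$ of degree $\mu$ [Ch, \S11]. Corollary
\ref{mult} is thus the case $c=e=0$, $d=\mu$ of Theorem \ref{local}.
\qed

\subsection*{Proof of Theorem \ref{charp}}

Take $\Lambda=\ZZ/\ell$, and work with constructible \'etale sheaves.
We use the map $\widehat f:\widehat X\to\widehat Y$ constructed above,
and $B={\mathbb A}^{N+1}$. The groups $h^i$ are now defined as the
stalks at the origin of the higher direct images from $B^*$ and from
$B^*\times B^*$.

Proposition \ref{depth} holds in this setting [BBD, 4.0, 4.1.3, 4.1.10,
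4.2.4]. Lemma \ref{kun}(ii) is the K\"unneth formula for direct images
[BBD, 4.2.7]. Apart from these facts, the proof of Theorem \ref{van}
used only exact sequences of sheaves and the equality
$h^0(A)=\Lambda$, which we now check.

Let $T$ be the total space of $f^*\OO(-1)$. The natural map
$\sigma:T\to\widehat X$ is proper, contracts the zero section, and is
an isomorphism elsewhere. Proper base change for $\sigma$, together
with purity for the zero section, gives the Gysin sequence
\begin{equation}\label{gysin}
h^{i-1}(A)\to H^{i-2}(X,\Lambda)\stackrel{\eta}{\longrightarrow}
H^i(X,\Lambda)\to h^i(A)\to H^{i-1}(X,\Lambda).
\end{equation}
Here Tate twists are omitted, and $\eta$ is, up to sign, the product
with $c_1(f^*\OO(1))$. In particular $h^0(A)=\Lambda$. So Theorem
\ref{van} holds, and $h^i(P')=0$ for $i\leq\nu$.

Take first $\MM=\Lambda$. Then $h^*(P)=h^*(A)\otimes h^*(A)$ and
$h^*(D)=h^*(A)$. By \eqref{pair}, the map $h^i(P)\to h^i(D)$ is
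injective for $i\leq\nu$. It sends both $\alpha\otimes1$ and
$1\otimes\alpha$ to $\alpha$, so $h^i(A)=0$ for $1\leq i\leq\nu$. If
$\nu\geq1$, it follows from \eqref{gysin} that $H^1(X,\Lambda)=0$, that
$\eta$ is bijective for $2\leq i\leq\nu$, and that it is injective for
$i=\nu+1$. This gives the statement on cohomology, which is trivial for
$\nu\leq0$.

Finally let $\nu\geq1$, and let $X'\to X$ be a connected Galois \'etale
covering with finite group $G$. The covering $X'\times X'$ of
$X\times X$ is connected, with group $G\times G$. Let $\MM_0$ be the
local system on $X\times X$ given by the space of functions
$G\to\Lambda$, as in the proof of Theorem \ref{local}. Let $\MM$ be its
inverse image on $\widehat X^*\times\widehat X^*$.

A local system on $T$, or on $T\times T$, is the direct image of its
restriction to $\widehat X^*$, or to
$\widehat X^*\times\widehat X^*$. Proper base change for $\sigma$ and
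$\sigma\times\sigma$ therefore gives
$$h^0(P)=H^0(X\times X,\MM_0),\qquad
h^0(D)=H^0(\Delta_X,\MM_0).$$
These are again the constant functions and the functions invariant
under conjugation. Since $h^1(P')=0$, they coincide, and $G$ is
trivial. \qed

\subsection*{Sharpness of the bound}

Fix $c\geq0$ and $d\geq1$ with $(c,d)\neq(0,1)$, and take
$Y=\PP^{n+c}$. In this subsection projective spaces and projective
bundles parametrize lines.

\begin{exa}\label{ex1}
Let $n=d(c+1)$, so that $\nu=1$. Denote by $S_a$ the space of binary
forms of degree $a$. Multiplication defines a morphism
$$\PP(S_1)\times\PP(S_{d-1}^{\oplus(c+1)})\longrightarrow
\PP(S_d^{\oplus(c+1)}),\qquad
(l,(g_0,\dots,g_c))\mapsto(lg_0,\dots,lg_c),$$
from $X=\PP^1\times\PP^{n-1}$ to $\PP^{n+c}$. A point of a fibre is
determined by $l$, and a non-zero form of degree $d$ has at most $d$
linear factors. So each fibre has at most $d$ points. Since
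$\pi_2(X)=\ZZ^2$, bijectivity fails in degree $\nu+1$.
\end{exa}

\begin{exa}\label{ex2}
Let $n=d(c+1)-1$, so that $\nu=0$. On an elliptic curve $C$, choose a
stable bundle $F$ of rank $c+1$ and degree $(d+1)(c+1)-1$. Such a
bundle exists because rank and degree are coprime [At]. We have
$h^0(F)=n+c+1$, and $h^0(F(-x))=n$ for every $x\in C$. Hence
$$X=\{(x,[s])\in C\times\PP(H^0(F))\ |\ s(x)=0\}$$
is a $\PP^{n-1}$-bundle over $C$.

For any $d+1$ points $x_0,\dots,x_d$, the bundle
$F(-x_0-\dots-x_d)$ is stable of degree $-1$, so it has no non-zero
section. The projection $X\to\PP^{n+c}$ therefore has at most $d$
points in each fibre. Since $\pi_1(X)=\ZZ^2$, the condition
$n\geq d(c+1)$ for simple connectedness cannot be weakened.
\end{exa}

The cones over these examples show that the bound of Theorem
\ref{local} is attained for $e=0$. The cone over the Segre variety
$\PP^1\times\PP^{\mu-1}$, $\mu\geq2$, has multiplicity $\mu$ and
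dimension $\mu+1$, and its link has $\pi_2=\ZZ$. So the bound of
Corollary \ref{mult} is attained too. We make no claim of sharpness
when $e>0$ and $d>1$.

\begin{rem}
Some hypothesis on the singularities of $X$ is necessary. Two copies of
$\PP^n$ glued at two points map to $\PP^n$ with $d=2$, and this space
is not simply connected for any $n$.

On the other hand, the local structure of $X$ enters the proof only
through Lemma \ref{lci}, which does not use purity of dimension.
Theorem \ref{main} therefore holds for every connected projective $X$
which is locally the set of zeros of $M-n$ functions on a manifold of
dimension $M$, with $n\geq1$ and $c=\dim Y-n$, even if $\dim X>n$.
\end{rem}

\begin{thebibliography}{BBD}

\bibitem[AB]{AB} S.~I. Arkhipov, M.~V. Bondarko, \emph{Some general
\'etale weak Lefschetz-type theorems}, arXiv:2507.06816.

\bibitem[At]{At} M.~F. Atiyah, \emph{Vector bundles over an elliptic
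curve}, Proc. London Math. Soc. 7 (1957).

\bibitem[Ba]{Ba} W. Barth, \emph{Transplanting cohomology classes in
complex-projective space}, Amer. J. Math. 92 (1970).

\bibitem[Bal]{Bal} P. Balmer, \emph{Splitting tower and degree of
tt-rings}, Algebra Number Theory 8 (2014).

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne,
\emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[Bo]{Bo} M.~V. Bondarko, \emph{A `fat hyperplane section' weak
Lefschetz (in arbitrary characteristic), and Barth-type theorems},
arXiv:1203.2595.

\bibitem[Ch]{Ch} E.~M. Chirka, \emph{Complex analytic sets}, Kluwer,
1989.

\bibitem[DJ]{DJ} E. Dufresne, J. Jeffries, \emph{Separating invariants
and local cohomology}, Adv. Math. 270 (2015).

\bibitem[FL]{FL} W. Fulton, R. Lazarsfeld, \emph{Connectedness and its
applications in algebraic geometry}, Lecture Notes in Math. 862,
Springer, 1981.

\bibitem[FN]{FN} E. Fadell, L. Neuwirth, \emph{Configuration spaces},
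Math. Scand. 10 (1962).

\bibitem[Ga]{Ga} T. Gaffney, \emph{Multiple points, chaining and
Hilbert schemes}, Amer. J. Math. 110 (1988).

\bibitem[GL]{GL} T. Gaffney, R. Lazarsfeld, \emph{On the ramification
of branched coverings of $\PP^n$}, Invent. Math. 59 (1980).

\bibitem[GM]{GM} M. Goresky, R. MacPherson, \emph{Stratified Morse
theory}, Springer, 1988.

\bibitem[Go]{Go} P. G\"orlach, \emph{Injection dimensions of projective
varieties}, arXiv:1905.11306.

\bibitem[GoM]{GoM} V. Goryunov, D. Mond, \emph{Vanishing cohomology of
singularities of mappings}, Compositio Math. 89 (1993).

\bibitem[HL]{HL} H. Hamm, L\^e D.~T., \emph{Rectified homotopical depth
and Grothendieck conjectures}, The Grothendieck Festschrift II,
Birkh\"auser, 1990.

\bibitem[Ho]{Ho} K. Houston, \emph{Local topology of images of finite
complex analytic maps}, Topology 36 (1997).

\bibitem[Kl]{Kl} S. Kleiman, \emph{Multiple-point formulas I:
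iteration}, Acta Math. 147 (1981).

\bibitem[KM]{KM} M. Kim, L. Manivel, \emph{On branched coverings of
some homogeneous spaces}, Topology 38 (1999).

\bibitem[KS]{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on
manifolds}, Springer, 1990.

\bibitem[La]{La} M.~E. Larsen, \emph{On the topology of complex
projective manifolds}, Invent. Math. 19 (1973).

\bibitem[L1]{L1} R. Lazarsfeld, \emph{A Barth-type theorem for branched
coverings of projective space}, Math. Ann. 249 (1980), 153--162.

\bibitem[L2]{L2} R. Lazarsfeld, \emph{Some applications of the theory
of positive vector bundles}, Lecture Notes in Math. 1092, Springer,
1984.

\bibitem[M]{M} L. Manivel, \emph{Vanishing theorems for ample vector
bundles}, Invent. Math. 127 (1997).

\bibitem[PS]{PS} T. Peternell, A.~J. Sommese, \emph{Ample vector
bundles and branched coverings}, Comm. Algebra 28 (2000),
arXiv:math/9907081.

\bibitem[Sc]{Sc} J. Sch\"urmann, \emph{Topology of singular spaces and
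constructible sheaves}, Birkh\"auser, 2003.

\bibitem[SZ]{SZ} M. Schneider, J. Zintl, \emph{The theorem of
Barth--Lefschetz as a consequence of Le Potier's vanishing theorem},
Manuscripta Math. 80 (1993).

\end{thebibliography}

\end{document}
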